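\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Sampling from Harish-Chandra--Itzykson--Zuber Densities\\
with Determinants and Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Harish-Chandra--Itzykson--Zuber (HCIZ) distribution weights a Haar unitary
matrix $U$ by $e^{\Tr(U\Lambda U^*Y)}$, where $\Lambda$ and $Y$ are Hermitian.
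Leake, McSwiggen and Vishnoi showed that it can be sampled efficiently, with
error measured in total variation distance or in infinity divergence. Their
proof reduces the problem to general theorems on log-concave sampling.
We give a short elementary proof of both results. We approximate the density by
a product of powers of leading minors. The eigenvalues of the leading
submatrices can then be drawn one at a time by bisection, because each
conditional distribution function is a ratio of two explicit determinants.
No mixing-time bound is used, and repeated eigenvalues need no separate
treatment. The output law is within a factor $e^{\pm\xi}$ of the target, and the
worst-case number of arithmetic operations is polynomial in $\log(1/\xi)$ and
the length of the input.
\end{abstract}

\section{Introduction}

Fix $\lambda,y\in\R^n$, and write $\Lambda=\diag(\lambda)$ and $Y=\diag(y)$.
The HCIZ distribution on the unitary group $\U(n)$ has density proportional to
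$e^{\Tr(U\Lambda U^*Y)}$ with respect to Haar measure. Its name comes from the
determinantal formula for its normalizing constant \cite{HC,IZ}. It occurs in
matrix models, directional statistics, maximum entropy inference and
differential privacy; \cite{LMV} surveys these connections.

The density depends on $U$ only through a point of the orbit
$\mathcal O_\Lambda=\{U\Lambda U^*: U\in\U(n)\}$. Let $\mu_\Lambda$ be the image
of Haar measure on this orbit, and put $\langle Y,X\rangle=\Tr(YX)$.

\begin{problem}[\bf Sampling on an orbit]\label{prb}
Given $\lambda$ and $y$, draw $X\in\mathcal O_\Lambda$ from the probability
measure $d\nu(X)\propto e^{\langle Y,X\rangle}\,d\mu_\Lambda(X)$.
\end{problem}

\paragraph{Log-concave sampling.}
Leake, McSwiggen and Vishnoi \cite{LMV} gave two algorithms for
Problem~\ref{prb}. Their Theorem~1.3 reaches total variation distance $\xi$ with
a number of arithmetic operations polynomial in $\log(1/\xi)$ and the bit length
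of $\lambda$ and $y$. Their Theorem~1.4 reaches infinity divergence $\xi$ at a
cost polynomial in $1/\xi$, the bit length, and the ranges
$\lambda_{\max}-\lambda_{\min}$ and $y_{\max}-y_{\min}$. They map $X$ to the
spectra of its leading submatrices, sample the resulting density on the
Gelfand--Tsetlin polytope with the Markov chains of \cite{LV} or \cite{BST}, and
lift the sample to the orbit. Mangoubi and Vishnoi \cite{MV} improved the
polytope step, so that the cost for infinity divergence is polylogarithmic in
$1/\xi$, though still polynomial in the ranges. Every proof we know of uses this
reduction together with a mixing-time theorem.

\paragraph{Integration over interlacing spectra.}
Gelfand and Naimark \cite{GN} integrated products of powers of leading minors
over $\U(n)$ by passing to the spectra of the leading submatrices; see also
\cite{Ner}. Related calculations appear in \cite{And,Bar,GK}, and in Faraut's
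inductive proof of the HCIZ formula \cite{Far}, which is sketched in
\cite[Section~8.2.1]{Survey}. The identities in Section~\ref{sec:prelim} and the
cancellation in Proposition~\ref{prop:ideal} come from this classical work. We
prove them here in the form we need.

\paragraph{Polynomial approximation.}
Ge, Lee, Lu and Risteski \cite{GLLR} treated the real rank-one analogue of
Problem~\ref{prb}. They replace $e^{x^\top Yx}$ on the sphere by
$(x^\top(I+Y/N)x)^N$ and draw the coordinates of $x$ one at a time. Their cost is
polynomial in $N$, given an oracle that inverts distribution functions.
Lemma~\ref{lem:approx} is a matrix version of their approximation.

\paragraph{Our contribution.}
We show that the Gelfand--Naimark calculation can be run as a sampling algorithm
whose cost is polylogarithmic in the exponents. This gives a direct proof of the
following theorem.

\begin{theorem}[\bf Main result]\label{thm:main}
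For $\lambda,y\in\R^n$ and $0<\xi\le1$, put
\[
R=\max\{1,\ \lambda_{\max}-\lambda_{\min},\ y_{\max}-y_{\min}\},
\qquad L=\log(2nR/\xi).
\]
There is an algorithm that on this input always stops after $O(n^5L^3)$
arithmetic operations, and returns $X\in\mathcal O_\Lambda$ whose law
$\tilde\nu$ satisfies
\begin{equation}\label{eq:main}
e^{-\xi}\,\nu(E)\le\tilde\nu(E)\le e^{\xi}\,\nu(E)
\qquad\text{for all Borel sets }E\subseteq\mathcal O_\Lambda .
\end{equation}
\end{theorem}

\noindent
Theorem~\ref{thm:main} contains both main theorems of \cite{LMV}. The lower bound
in \eqref{eq:main} gives
$\|\tilde\nu-\nu\|_{\mathrm{TV}}\le1-e^{-\xi}\le\xi$. The upper bound says that
the infinity divergence
$D_\infty(\tilde\nu\|\nu)=\log\operatorname{ess\,sup}(d\tilde\nu/d\nu)$ is at most
$\xi$. For an input of $\ell$ bits we have $n\le\ell$ and
$L=O(\ell+\log(1/\xi))$.

As in \cite{LMV}, we count operations on exact real numbers, not bit operations.
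An operation is one of $+,-,\times,\div,\sqrt{\ \cdot\ }$, a comparison, or a
uniform draw from $[0,1]$ or from the unit circle. The algorithms of \cite{LMV}
use these too, and in addition diagonalize matrices and evaluate exponentials
exactly (see their Remark~4.1 and Lemma~4.3).

We take from \cite{LMV} the idea of sampling the spectra of leading submatrices.
We do not need their polytope samplers, their estimates on the polytope, or their
analysis of fibers and multiplicities. Beyond textbook linear algebra and
probability, the only result we use without proof is A.~A.~Markov's inequality
for the derivative of a polynomial in one variable.

Section~\ref{sec:prelim} proves the classical identities, and
Section~\ref{sec:overview} explains the idea. The algorithm is given in
Section~\ref{sec:alg}, and Section~\ref{sec:proof} completes the proof.

\section{Interlacing boxes, determinants, and Haar measure}\label{sec:prelim}

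We write $H[k]$ for the upper left $k\times k$ block of a matrix $H$. Let
$C_k=\{a\in\R^k:a_1>\dots>a_k>0\}$. For $a\in C_k$, let
$\Delta(a)=\prod_{i<j}(a_i-a_j)$. When $k\ge2$, the vectors that strictly
interlace $a$ form the box
\[
B(a)=(a_2,a_1)\times(a_3,a_2)\times\dots\times(a_k,a_{k-1})\subset C_{k-1}.
\]
Throughout this section $k\ge2$, $a\in C_k$ and $A=\diag(a)$.

\begin{lemma}[\bf Integrating over the box]\label{lem:box}
For integers $s_1>\dots>s_k=0$,
\begin{equation}\label{eq:box}
\int_{B(a)}\det\big[s_i\,b_j^{\,s_i-1}\big]_{i,j<k}\,db
=\det\big[a_j^{\,s_i}\big]_{i,j\le k},
\end{equation}
and the integrand is positive. In particular, taking $s_i=k-i$ shows that
\[
\rho_a(b)=(k-1)!\,\Delta(b)/\Delta(a)
\]
is a probability density on $B(a)$.
\end{lemma}

\begin{proof}
Column $j$ of the integrand depends only on $b_j$, so the integral equals
$\det[a_j^{s_i}-a_{j+1}^{s_i}]_{i,j<k}$. On the right of \eqref{eq:box}, subtract
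column $j+1$ from column $j$ for $j=1,\dots,k-1$ in turn. The last row becomes
$(0,\dots,0,1)$, and expanding along it gives the same determinant.

Positivity is clear for $k=2$. For $k>2$, remove the factor $s_i$ from row $i$ of
the integrand and the factor $b_j^{s_{k-1}-1}$ from column $j$. What remains is
the right side of \eqref{eq:box} in size $k-1$, with exponents $s_i-s_{k-1}$. It
is positive by induction.
\end{proof}

For $b\in B(a)$, define
\[
w_i=\frac{\prod_{j}(a_i-b_j)}{\prod_{l\ne i}(a_i-a_l)},\qquad
u=(\sqrt{w_1},\dots,\sqrt{w_k})^\top,\qquad
v_j=\frac{(A-b_jI)^{-1}u}{\|(A-b_jI)^{-1}u\|}.
\]
Here $w_i>0$, because its numerator and denominator each have exactly $i-1$
negative factors. Let $Q(a,b)$ be the real matrix with columns
$v_1,\dots,v_{k-1},u$.

\begin{lemma}[\bf Realizing an interlacing spectrum]\label{lem:Q}
The matrix $Q=Q(a,b)$ is orthogonal, and $(Q^\top AQ)[k-1]=\diag(b)$.
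\end{lemma}

\begin{proof}
Lagrange interpolation at $a_1,\dots,a_k$ gives
\begin{equation}\label{eq:lagrange}
\prod_{j=1}^{k-1}(t-b_j)=\sum_{i=1}^k w_i\prod_{l\ne i}(t-a_l).
\end{equation}
The leading coefficients show that $\sum_iw_i=1$, so $\|u\|=1$. Setting $t=b_j$
gives $\sum_iw_i/(a_i-b_j)=0$, so $v_j\perp u$. Since $(A-b_jI)v_j$ is a multiple
of $u$, it follows that $v_l^\top Av_j=b_j\,v_l^\top v_j$ for all $j,l$. The left
side is symmetric in $j$ and $l$, and the $b_j$ are distinct. Hence
$v_l^\top v_j=0$ for $l\ne j$, and both claims follow.
\end{proof}

The next lemma is the subgroup algorithm \cite{DS}, written in these coordinates.

\begin{lemma}[\bf Building a Haar unitary]\label{lem:haar}
Let $b$ have density $\rho_a$, let $V$ be Haar distributed on $\U(k-1)$, and let
$\Theta$ be a $k\times k$ diagonal matrix whose diagonal entries are uniform on
the unit circle, all independently. Then $\Theta\,Q(a,b)\,(V\oplus1)$ is Haar
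distributed on $\U(k)$.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:lagrange} defines an affine bijection from the
hyperplane $\sum_iw_i=1$ onto the monic real polynomials of degree $k-1$. If all
$w_i$ are positive, this polynomial alternates in sign at $a_1,\dots,a_k$, so its
roots form a point of $B(a)$. Thus $b\mapsto w$ is a bijection from $B(a)$ onto
the open simplex. The map from the roots $b$ of a monic polynomial to its
coefficients has Jacobian $\pm\Delta(b)$, so the Jacobian of $b\mapsto w$ is a
constant multiple of $\rho_a(b)$. Therefore $w$ is uniform on the simplex.

The entries of a standard complex Gaussian vector have uniform phases and
identically distributed exponential squared moduli, all independent. After
normalization, the squared moduli are uniform on the simplex. So $\Theta u$, the
last column of $G=\Theta Q(a,b)$, is uniform on the unit sphere of $\C^k$.

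Two unitary matrices with the same last column differ by a right factor
$V_0\oplus1$, and $V_0V$ has the same law as $V$. Hence the law of $G(V\oplus1)$
depends only on the law of the last column of $G$. We may therefore replace $G$
by an independent Haar unitary, and then the product is Haar distributed.
\end{proof}

\section{Technical overview}\label{sec:overview}

This section is motivation only.

\paragraph{One spectrum at a time.}
Suppose that $\lambda$ and $y$ are strictly decreasing and that $X$ has law $\nu$.
By the HCIZ formula and Section~\ref{sec:prelim}, the spectrum $b$ of $X[n-1]$ has
density proportional to $\det[e^{(y_i-y_n)b_j}]_{i,j<n}$. The spectra of all the
leading submatrices together range over a polytope, but $b$ alone ranges over a
box, and each column of this determinant involves a single coordinate. So any set
of coordinates can be integrated out column by column, leaving one determinant.
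We can then draw $b_1,b_2,\dots$ in turn, as in the reduction from sampling to
counting \cite{JVV}, and recurse on $b$. The matrices $Q(a,b)$ assemble the
answer.

\paragraph{Powers in place of exponentials.}
Two problems remain. Ties in $\lambda$ or $y$ make the formula degenerate, and
each coordinate must be drawn with small relative error in bounded time. One
substitution solves both. When $y_n=0$, summation by parts gives
\begin{equation}\label{eq:abel}
\langle Y,X\rangle=\sum_{k<n}(y_k-y_{k+1})\Tr X[k],
\end{equation}
and for large $N$ we have $e^{\Tr X[k]}\approx\det(I+X[k]/N)^N$. So the HCIZ
density is close to a product of integer powers of the leading minors of $I+X/N$.
For such a product, the exponents in the determinant are automatically distinct,
and a tiny perturbation separates the eigenvalues. Moreover, every conditional
density is now a polynomial. Markov's inequality bounds its slope in terms of its
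degree alone, however close together the eigenvalues are. The degree is large,
but bisection and repeated squaring pay only for its logarithm.

\section{The sampling algorithm of Theorem \ref{thm:main}}\label{sec:alg}

We may assume that $n\ge2$ and
\[
\lambda_1\ge\dots\ge\lambda_n=0,\qquad y_1\ge\dots\ge y_n=0 .
\]
Indeed, sorting $\lambda$ or adding a constant to $y$ leaves $\nu$ unchanged.
Sorting $y$ conjugates the sample by a permutation matrix, and adding a constant
to $\lambda$ translates it by a multiple of $I$. Now $R=\max\{1,\lambda_1,y_1\}$.

\subsection{Description of the algorithm}

\begin{enumerate}
\item \textbf{Choose the parameters.} Set $N=16n^2R^3/\xi$ and, for $1\le i\le n$,
\[
\alpha_i=1+\frac{\lambda_i}{N}+\frac{n-i}{nN^2},\qquad
m_i=\lfloor Ny_i\rfloor+n-i .
\]
Then $\alpha\in C_n$ and $m_1>\dots>m_n=0$, even if $\lambda$ or $y$ has ties.
\item \textbf{Sample a unitary matrix.} Let $U=\textsc{Sample}(\alpha)$.
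\item \textbf{Output} $X=U^*\Lambda U$.
\end{enumerate}

\noindent
For $a\in C_k$, the procedure $\textsc{Sample}(a)$ returns an element of $\U(k)$.
If $k=1$, it returns a uniform point of the unit circle. If $k\ge2$, it does the
following.
\begin{enumerate}
\item[(a)] Put $s_i=m_i-m_k$. Draw $b\in B(a)$ with density proportional to
$\det[s_ib_j^{s_i-1}]_{i,j<k}$.
\item[(b)] Let $V=\textsc{Sample}(b)$.
\item[(c)] Draw an independent $\Theta$ as in Lemma~\ref{lem:haar}, and return
$\Theta\,Q(a,b)\,(V\oplus1)$.
\end{enumerate}

\noindent
We call the algorithm \emph{ideal} if the draws in (a) are exact. The actual
algorithm makes them as described in Section~\ref{sec:step2}. For $l<n$, let
$d_l=m_l-m_{l+1}-1$. For a positive definite $k\times k$ matrix $H$ with
$k\le n$, let
\[
W(H)=\prod_{l<k}(\det H[l])^{d_l}.
\]

\begin{proposition}[\bf Law of the ideal output]\label{prop:ideal}
Let $k\le n$, $a\in C_k$ and $A=\diag(a)$, and put
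$\Phi_k(a)=\det[a_j^{m_i-m_k}]_{i,j\le k}$. With respect to Haar measure, the
ideal output $U$ of $\textsc{Sample}(a)$ has density
\[
c_k\,\frac{\Delta(a)}{\Phi_k(a)}\,W(U^*AU),
\]
where $c_k$ depends on neither $a$ nor $U$.
\end{proposition}

\begin{proof}
For $k=1$ every factor equals $1$. Let $k\ge2$. By Lemma~\ref{lem:box}, the density
of $b$ is
\[
p(b)=s_1\cdots s_{k-1}\,(b_1\cdots b_{k-1})^{d_{k-1}}\,
\frac{\Phi_{k-1}(b)}{\Phi_k(a)} .
\]
Take the law of $(b,V,\Theta)$ in Lemma~\ref{lem:haar} as a reference. By
induction, the triple drawn by $\textsc{Sample}(a)$ has, relative to this law, the
density
\[
\frac{p(b)}{\rho_a(b)}\cdot
c_{k-1}\frac{\Delta(b)}{\Phi_{k-1}(b)}\,W(V^*\diag(b)V)
=c_k\frac{\Delta(a)}{\Phi_k(a)}\cdot
(b_1\cdots b_{k-1})^{d_{k-1}}\,W(V^*\diag(b)V),
\]
where $c_k=c_{k-1}s_1\cdots s_{k-1}/(k-1)!$. Since $\Theta$ commutes with $A$,
Lemma~\ref{lem:Q} gives $(U^*AU)[k-1]=V^*\diag(b)V$. So the last two factors on
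the right multiply to $W(U^*AU)$. The relative density is thus a function of $U$
alone, and under the reference law $U$ is Haar distributed by
Lemma~\ref{lem:haar}.
\end{proof}

\subsection{Step 1: Approximate the exponential by a polynomial}

\begin{lemma}[\bf Uniform approximation]\label{lem:approx}
For $U\in\U(n)$, let $X=U^*\Lambda U$ and $H=U^*\diag(\alpha)U$. Then
\[
\big|\log W(H)-\langle Y,X\rangle\big|\le\xi/4 .
\]
\end{lemma}

\begin{proof}
We have $0\preceq X\preceq RI$ and $0\preceq H-I-X/N\preceq N^{-2}I$. So the
eigenvalues of $H[k]-I$ lie in $[0,2R/N]$. Since $|\log(1+t)-t|\le t^2/2$ for
$t\ge0$,
\[
\Big|\log\det H[k]-\frac{\Tr X[k]}{N}\Big|
\le\frac{2kR^2}{N^2}+\frac{k}{N^2}\le\frac{3nR^2}{N^2}.
\]
The integers $d_k=\lfloor Ny_k\rfloor-\lfloor Ny_{k+1}\rfloor$ are nonnegative,
have sum at most $NR$, and satisfy $|d_k/N-(y_k-y_{k+1})|\le1/N$. Also
$0\le\Tr X[k]\le nR$. Comparing $\log W(H)=\sum_{k<n}d_k\log\det H[k]$ with
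$\langle Y,X\rangle=\sum_{k<n}(y_k-y_{k+1})\Tr X[k]$ term by term, we get
\[
\big|\log W(H)-\langle Y,X\rangle\big|
\le NR\cdot\frac{3nR^2}{N^2}+n\cdot\frac{nR}{N}
\le\frac{4n^2R^3}{N}=\frac\xi4 .\qedhere
\]
\end{proof}

\subsection{Step 2: Sample from the box, one coordinate at a time}\label{sec:step2}

\begin{lemma}[\bf Conditional distributions]\label{lem:cond}
In step (a), the conditional density of $b_j$ given $b_1,\dots,b_{j-1}$ is a
polynomial of degree at most $m_1$ on $(a_{j+1},a_j)$. This density and its
distribution function can be evaluated at any point with $O(n^3L)$ operations.
\end{lemma}

\begin{proof}
Integrate $\det[s_ib_l^{s_i-1}]_{i,l<k}$ over $b_j\in(a_{j+1},t)$ and over the full
ranges of $b_{j+1},\dots,b_{k-1}$. Working column by column, we obtain
\[
P(t)=\det[P_{il}]_{i,l<k},\qquad
P_{il}=\begin{cases}
s_i\,b_l^{\,s_i-1},& l<j,\\
t^{s_i}-a_{j+1}^{\,s_i},& l=j,\\
a_l^{\,s_i}-a_{l+1}^{\,s_i},& l>j.
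\end{cases}
\]
This is a polynomial of degree at most $s_1\le m_1$, and $P(a_j)>0$ because the
integrand is positive. The conditional distribution function is $P(t)/P(a_j)$.
The conditional density is $P'(t)/P(a_j)$, where $P'$ is the same determinant with
column $j$ differentiated. Since $m_1\le NR+n$, each entry takes $O(L)$ operations
by repeated squaring. Gaussian elimination takes $O(n^3)$ more.
\end{proof}

The next lemma uses rejection from a histogram, a standard technique \cite{Dev}.
As in \cite{MV}, we cap the number of trials and fall back on a uniform draw from
a small set. We need Markov's inequality \cite[Section~5.1]{BE}: every real
polynomial $f$ of degree at most $D$ satisfies
\begin{equation}\label{eq:markov}
\max_{[0,1]}|f'|\le2D^2\max_{[0,1]}|f| .
\end{equation}

\begin{lemma}[\bf Sampling from a polynomial density]\label{lem:1d}
Let $D\ge1$ and $0<\eta\le1$. Let $f$ be a probability density on a bounded
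interval, given there by a polynomial of degree at most $D$, and let $F$ be its
distribution function. Using $O(\log^2(2D/\eta))$ operations and evaluations of
$f$ and $F$, one can draw a point whose density lies between $e^{-\eta}f$ and
$e^{\eta}f$.
\end{lemma}

\begin{proof}
Rescale the interval to $[0,1]$, and let $S=\max f$. By \eqref{eq:markov}, we have
$f\ge S/2$ on an interval of length $1/(4D^2)$. Since $f$ has integral $1$, this
gives $S\le8D^2$, and hence $|f'|\le16D^4$.

Divide $[0,1]$ into $M$ equal cells, where $M$ is the least power of two with
$M\ge32D^4$. Let $h$ be the density that on each cell equals the mean of $f$ over
that cell. Then $|f-h|\le1/2$. To draw from $h$, halve the interval $\log_2M$
times, choosing each half with probability proportional to its mass under $f$, and
take a uniform point of the final cell. To evaluate $h(t)$, locate the cell of $t$
by bisection. Masses are differences of values of $F$, so both tasks take
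$O(\log M)$ operations and evaluations.

A \emph{trial} draws $t$ from the mixture $(h+1)/2$ and accepts it with probability
$f(t)/(h(t)+1)\le1$. A trial succeeds with probability exactly $1/2$, and an
accepted point has density $f$. Let $T$ be the least integer with
$2^{-T}\le\eta/(2M)$. Run up to $T$ trials, and return the first accepted point.

If all the trials fail, bisect again, this time always keeping a half of largest
mass, and return a uniform point of the final cell. On that cell $h\ge1$, so
$f\ge1/2$. The density $q$ of this point therefore satisfies $0\le q\le2Mf$.
Overall, the output has density $(1-2^{-T})f+2^{-T}q$. This lies between
$(1-\eta/2)f\ge e^{-\eta}f$ and $(1+\eta)f\le e^{\eta}f$.
\end{proof}

\noindent
The actual algorithm carries out step (a) by drawing $b_1,\dots,b_{k-1}$ in order.
For each coordinate it applies Lemma~\ref{lem:1d}, with $D=m_1$ and
$\eta=\xi/n^2$, to the conditional density of Lemma~\ref{lem:cond}.

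\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Correctness}

By Lemma~\ref{lem:Q}, the matrix $U$ is unitary, so the output $X=U^*\Lambda U$
lies in $\mathcal O_\Lambda$. We compare three laws for $U$.

The \emph{target} law has Haar density proportional to
$e^{\langle Y,U^*\Lambda U\rangle}$. Haar measure is invariant under
$U\mapsto U^*$, so under the target law $X$ has law $\nu$.

The \emph{ideal} law has Haar density proportional to $W(U^*\diag(\alpha)U)$, by
Proposition~\ref{prop:ideal}. By Lemma~\ref{lem:approx}, the two unnormalized
densities are within a factor $e^{\pm\xi/4}$ of each other, and hence so are their
integrals. The ideal law is therefore within a factor $e^{\pm\xi/2}$ of the target
law.

The \emph{actual} algorithm draws $\binom n2$ coordinates in all. Given the
preceding coordinates, each has density within a factor $e^{\pm\xi/n^2}$ of its
ideal density. Multiplying these bounds, their joint density is within a factor
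$e^{\pm\xi/2}$ of the ideal one. In both algorithms, $U$ is the same function of
these coordinates and of independent uniform phases. So the actual law of $U$ is
within a factor $e^{\pm\xi/2}$ of the ideal law, and within a factor $e^{\pm\xi}$
of the target law. Applying this to the event $\{U^*\Lambda U\in E\}$ proves
\eqref{eq:main}.

\subsection{Number of operations}

Sorting the input and finding the integers $m_i$ by bisection take $O(n^2+nL)$
operations. Each of the $\binom n2$ coordinates needs $O(L^2)$ operations and
evaluations by Lemma~\ref{lem:1d}, and each evaluation needs $O(n^3L)$ operations
by Lemma~\ref{lem:cond}. Forming the matrices $Q(a,b)$ and all the matrix products
takes $O(n^4)$ operations. The total is $O(n^5L^3)$, which completes the proof.
\qed

\begin{remark}[\bf Exact sampling]
If evaluating an exponential also counts as an operation, then $\nu$ can be sampled
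exactly. Take $\xi=1$, and in Lemma~\ref{lem:1d} run trials until one succeeds,
which takes two trials on average. This implements the ideal algorithm. Accept its
output with probability $e^{\langle Y,X\rangle-1/4}/W(H)$, and otherwise start
again. By Lemma~\ref{lem:approx}, this number lies in $[e^{-1/2},1]$. By
Proposition~\ref{prop:ideal}, the accepted matrix has law $\nu$. The expected
number of operations is polynomial in $n$ and $\log R$.
\end{remark}

\end{document}
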